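# The finest local refinement of Han's Euler–Mahonian equidistribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han proved that the major code and the inversion code are equidistributed on every inverse descent class, provided one records only the multiset of entries of the code and a set-valued statistic El. We replace these data by a vector-valued statistic, the normal form of the code under certain commutation moves. The equidistribution is proved by an explicit bijection. We show that the new statistic is the finest possible among those with a natural locality property. Its values are equinumerous with weak ascent sequences, so their number grows factorially, whereas the earlier statistics take only exponentially many values. We also extend Han's theorem to coloured permutations.

## 1. Introduction

### 1.1 Notation

For a word $w$, let $\operatorname{Des}w=\{p:w_p>w_{p+1}\}$. Its size is $\operatorname{des}w$ and its sum is $\operatorname{maj}w$. For $\sigma\in S_n$, let
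$$\operatorname{IDes}\sigma=\{i:\ i+1\text{ is to the left of }i\text{ in }\sigma\}.$$
Han writes Ligne and Iligne for Des and IDes. Let $\sigma^{(i)}$ be the subword of $\sigma$ formed by the letters $\ge i$. The symbol $\simeq$ denotes equidistribution on $S_n$, and $[P]$ is $1$ or $0$ according as the statement $P$ is true or false.

A *code* is a word $d=d_1\cdots d_n$ with $0\le d_i\le n-i$. The *inversion code* and the *major code* are the bijections from $S_n$ onto codes defined by
$$(\operatorname{Ic}\sigma)_i=\#\{j>i: j\text{ is to the left of }i\},\qquad
(\operatorname{Mc}\sigma)_i=\operatorname{maj}\sigma^{(i)}-\operatorname{maj}\sigma^{(i+1)}.$$
Their entries sum to $\operatorname{inv}\sigma$ and $\operatorname{maj}\sigma$ respectively. Let $\operatorname{sort}d$ be the nondecreasing rearrangement of $d$, and put $\operatorname{El}d=\operatorname{Des}(\operatorname{Mc}^{-1}d)$.

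### 1.2 Previous results

Foata and Schützenberger [FS] refined MacMahon's theorem to $(\operatorname{IDes},\operatorname{maj})\simeq(\operatorname{IDes},\operatorname{inv})$. The later refinements by codes all have the form
$$(\operatorname{IDes},\,F\circ\operatorname{Mc})\simeq(\operatorname{IDes},\,F\circ\operatorname{Ic})\tag{1}$$
for some function $F$ on codes.

| $F$ | Source |
|---|---|
| $\operatorname{El}$ | Foata–Han [FH], in the form given in [H, §3] |
| $\operatorname{sort}$ | Hivert–Novelli–Thibon [HNT] |
| $(\operatorname{sort},\operatorname{El})$ | Han [H, Theorem 1] |
| $(\operatorname{sort},\operatorname{Max})$ | Dzhumadil'daev [D], in our notation |

Here $\operatorname{Max}d=\{i:d_i=n-i\}$. For either code this is the set $\operatorname{Rlmax}\sigma$ of right-to-left maxima of $\sigma$.

The last two rows are the strongest results of this form that I know. The proofs in [HNT] and [H] use inclusion–exclusion, and I know of no earlier direct bijection for either theorem. In another direction, maj and inv remain equidistributed when IDes and the right-to-left *minima* are fixed; see [BW] and the recent paper [L]. Section 7 shows that this last refinement cannot be combined with sort or with El.

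### 1.3 New results

Let $d$ be a code and $1\le i<n$. Write
$$\operatorname{El}(d_{i+2}\cdots d_n)=\{\lambda_1>\dots>\lambda_k\},\qquad \lambda_j=0\ \text{ for }j>k.$$
Put $a=\min(d_i,d_{i+1})$ and $b=\max(d_i,d_{i+1})$. The *move at $i$* exchanges $d_i$ and $d_{i+1}$. It is allowed when
$$a<b\le a+\lambda_{a+1}.\tag{2}$$
We shall see that the result is again a code. Write $d\equiv d'$ if $d$ and $d'$ are connected by allowed moves. Let $N(d)$ be the lexicographically greatest code equivalent to $d$.

We also define two vector-valued statistics.

* $\operatorname{Rise}d$ is the subword of $d$ formed by the entries $d_i$ with $d_i>|\operatorname{El}(d_{i+1}\cdots d_n)|$.
* $\operatorname{Pos}d=d_{\sigma(1)}\cdots d_{\sigma(n)}$, where $\sigma=\operatorname{Mc}^{-1}d$.

**Theorem 1.** *There is an explicit bijection $\varphi:S_n\to S_n$ such that*
$$\operatorname{IDes}\varphi(\sigma)=\operatorname{IDes}\sigma,\qquad \operatorname{Ic}\varphi(\sigma)\equiv\operatorname{Mc}\sigma .$$
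*Consequently*
$$(\operatorname{IDes},\,N\circ\operatorname{Mc})\simeq(\operatorname{IDes},\,N\circ\operatorname{Ic}).$$
*The statistic $N$ determines* sort, El, Max, Rise *and* Pos. *In particular, (1) holds for $F=(\operatorname{sort},\operatorname{El},\operatorname{Max},\operatorname{Rise},\operatorname{Pos})$.*

Han observed that (1) fails when $F$ is the whole code, so one may ask how much of the code can be kept. Some condition is needed to exclude artificial answers. Indeed, any IDes-preserving bijection $\psi$ gives a solution of (1), by taking $F(d)$ to be the cycle of $d$ under $\operatorname{Ic}\circ\psi\circ\operatorname{Mc}^{-1}$.

For $J\subseteq\{1,\dots,n-1\}$, put $\operatorname{out}_Jd=(d_k)_{k\notin J\cup(J+1)}$. Call $F$ *local* if, for every $J$,
$$(J\cap\operatorname{IDes},\ \operatorname{out}_J\circ\operatorname{Mc},\ F\circ\operatorname{Mc})\simeq(J\cap\operatorname{IDes},\ \operatorname{out}_J\circ\operatorname{Ic},\ F\circ\operatorname{Ic}).\tag{3}$$
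Thus, when only some inverse descents are recorded, the code entries of all uninvolved letters may be prescribed. The case $J=\{1,\dots,n-1\}$ is (1).

**Theorem 2.** *Let $F$ be a function on codes that determines* sort *or determines* El. *Then $F$ is local if and only if $F$ is a function of $N$.*

So all four statistics in the table are local, and $N$ is the finest local refinement of each of them.

A *weak ascent sequence* [BCD] is an integer sequence $a_1\cdots a_n$ with $a_1=0$ and
$$0\le a_{j+1}\le 1+\operatorname{wasc}(a_1\cdots a_j),$$
where wasc counts the indices $p$ with $a_p\le a_{p+1}$. Let $W_n$ be the number of such sequences of length $n$. The first values are $1,2,6,23,106,567,3440$.

**Theorem 3.** *On codes of length $n$, the statistic $N$ takes exactly $W_n$ values.*

Every ascent sequence is a weak ascent sequence. Ascent sequences are counted by the Fishburn numbers [BCDK], which are asymptotic to a positive constant times $n!\sqrt n\,(6/\pi^2)^n$ [Z]. Hence $N$ takes at least $c\,n!\,(6/\pi^2)^n$ values, for some $c>0$. By comparison, the earlier statistics $(\operatorname{sort},\operatorname{El},\operatorname{Max})$ together take at most $16^n$ values.

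## 2. Inserting one or two letters

Sections 2 and 3 are written in greater generality, so as to cover coloured permutations. Fix any total order $\prec$ on $\{1,\dots,n\}$. Descents of permutations and of their subwords are computed with $\prec$, and hence so are maj, Mc, El and Pos. The subwords $\sigma^{(i)}$, the statistics IDes and Ic, and descents of codes always refer to the usual order. Theorems 1–3 use only the case where $\prec$ is the usual order.

Let $w=w_1\cdots w_m$ have distinct letters, and let $z$ be a new letter. For $0\le p\le m$, *slot $p$* is the gap with $p$ letters to its left. Its *type* $T_p$ is $D$ if inserting $z$ there leaves des unchanged, and $A$ otherwise. We call $T=T_0\cdots T_m$ the *type word*. The *rank* of slot $p$ is
$$r_p=\#\{q>p:T_q=D\}.$$
Its *label* $\ell_p$ is the increase of maj caused by inserting $z$ there.

The following is the insertion lemma of Haglund, Loehr and Remmel [HLR]. We include a short proof.

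**Lemma 4.** *We have $\ell_p=r_p+p\,[T_p=A]$. For $p<q$,*
$$\ell_q<\ell_p\le \ell_q+q\quad\text{if }T_q=D,\qquad\qquad \ell_p<\ell_q\quad\text{if }T_q=A.$$
*The labels form a permutation of $0,\dots,m$. In particular* Mc *is a bijection onto codes.*

*Proof.* Put $\alpha_p=[w_p\succ z]$ for $1\le p\le m$, with $\alpha_0=0$ and $\alpha_{m+1}=1$. Put $\delta_p=[p\in\operatorname{Des}w]$. Insertion in slot $p$ changes des by
$$\Delta_p=\alpha_p+(1-\alpha_{p+1})-\delta_p .$$
By transitivity $\Delta_p\in\{0,1\}$, so $\Delta_p=[T_p=A]$. Summing $1-\Delta_q$ over $q>p$ gives
$$r_p=1-\alpha_{p+1}+\sum_{q>p}\delta_q.$$
Therefore
$$\ell_p=p\alpha_p+(p+1)(1-\alpha_{p+1})-p\delta_p+\sum_{q>p}\delta_q=p\Delta_p+r_p.$$
For $p<q$, counting the $D$-slots among $p+1,\dots,q$ gives
$$r_q+[T_q=D]\ \le\ r_p\ \le\ \ell_p\ \le\ r_p+p\ \le\ r_q+q-[T_q=A].$$
This proves the inequalities. The labels are thus distinct, and $0\le\ell_p\le r_p+p\le m$. ∎

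The *type of the letter $k$ in $\sigma$* is the type of the slot of $\sigma^{(k+1)}$ into which $k$ is inserted.

Call $i$ *admissible* if $i+1$ is the immediate successor of $i$ for $\prec$. For the usual order every $i<n$ is admissible.

Let $i$ be admissible and $w=\sigma^{(i+2)}$. The letters $i$ and $i+1$ compare alike with all other letters, so they define the same types and labels on $w$. Let $p\le q$ be the slots of $w$ in which these two letters lie. We say that $i$ is *free in $\sigma$* if
$$p<q\quad\text{and}\quad T_q=D.$$
Let $s_i\sigma$ be $\sigma$ with the letters $i$ and $i+1$ exchanged.

**Lemma 5.** *Let $i$ be admissible and $d=\operatorname{Mc}\sigma$. Of the two letters $i,i+1$, let the left one have code entry $L$ and the right one have code entry $R$.*

*(a) The index $i$ is free if and only if $L>R$. If $L=R$, then $i$ is to the left of $i+1$.*

*(b) Suppose $i$ is free in $\sigma$. Then it is free in $s_i\sigma$, and $\operatorname{Des}s_i\sigma=\operatorname{Des}\sigma$. Passing to $s_i\sigma$ exchanges the code entries and the types of $i$ and $i+1$, and changes no other entry or type. At least one of these two types is $D$.*

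*(c) If $i$ is to the right of $i+1$, then $i$ is free if and only if the letter $i$ has type $D$.*

*Proof.* Insert $i+1$ in some slot $s$ of $w$. Inserting $i$ immediately before it then creates no additional descent, while inserting $i$ immediately after it creates one. The other slots keep their types. So the type word for inserting $i$ is obtained by the rule
$$\text{replace }T_s\text{ by }DA.\tag{4}$$
The formula of Lemma 4 now gives the following values of $(L,R)$, where all ranks and labels are those of $w$.

| Case | $i$ left of $i+1$ | $i+1$ left of $i$ |
|---|---|---|
| $p=q$ | $(r_p,\ \ell_p)$ | $(\ell_p,\ r_p+p+1)$ |
| $p<q,\ T_q=A$ | $(\ell_p+1,\ \ell_q)$ | $(\ell_p,\ \ell_q+1)$ |
| $p<q,\ T_q=D$ | $(\ell_p,\ \ell_q)$ | $(\ell_p,\ \ell_q)$ |

In the first two rows, Lemma 4 gives $L\le R$ when $i$ is on the left, and $L<R$ when $i+1$ is on the left. In the last row it gives $L>R$. This proves (a).

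When $i+1$ is on the left, rule (4) shows that the letter $i$ has type $A$, $A$, $D$ in the three rows respectively. This proves (c).

In the last row, in either order, the left letter has entry $\ell_p$ and type $T_p$, and the right letter has entry $\ell_q$ and type $D$. Moreover a letter of $w$ separates them, so they are not adjacent in any $\sigma^{(k)}$ with $k\le i$. Exchanging them therefore preserves $\operatorname{Des}\sigma^{(k)}$ for all $k\le i$. It does not alter $\sigma^{(k)}$ for $k\ge i+2$. This proves (b). ∎

## 3. The bijection

Let $J$ be a set of admissible indices. A *$J$-class* is a class of the equivalence relation on $S_n$ generated by $\sigma\sim s_i\sigma$, where $i\in J$ is free in $\sigma$.

**Algorithm.** Given $\sigma$, form a two-row array. Its top row is $\sigma$, and below each letter $i$ stands $(\operatorname{Mc}\sigma)_i$. As long as the bottom row has a descent, take the leftmost one and do the following in those two columns.

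1. Exchange the two bottom entries.
2. Exchange the two top entries, *unless* they are $i$ and $i+1$, in either order, with $i\in J$.

When the bottom row is sorted, let $d'_i$ be the entry below $i$. Set $\varphi_J(\sigma)=\operatorname{Ic}^{-1}(d')$.

**Proposition 6.** *The word $d'$ is the major code of a permutation in the $J$-class of $\sigma$. The map $\varphi_J$ is a bijection of $S_n$, and*
$$J\cap\operatorname{IDes}\varphi_J(\sigma)=J\cap\operatorname{IDes}\sigma.$$

The proof identifies a $J$-class, after inversion, with a class of partially commuting words in the sense of Cartier and Foata [CF]. It then uses the familiar device for changing the labelling of a poset without changing the descent distribution of its linear extensions (compare [S]).

*Proof.* Fix a $J$-class $\mathcal C$. By Lemma 5(b), the word $e=\operatorname{Pos}(\operatorname{Mc}\tau)$ is the same for all $\tau\in\mathcal C$. By Lemma 5(a), if $i\in J$ and the letters $i,i+1$ occupy positions $u<v$ of $\tau\in\mathcal C$, in either order, then
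$$i\text{ is free in }\tau\iff e_u>e_v .$$
Hence, for $u<v$ with $e_u>e_v$, the following map is an involution of $\mathcal C$:
$$\theta_{uv}(\tau)=\begin{cases}s_i\tau&\text{if }\{\tau(u),\tau(v)\}=\{i,i+1\}\text{ with }i\in J,\\ \tau&\text{otherwise.}\end{cases}$$

For a listing $\Lambda=(u_1,\dots,u_n)$ of the positions, write $\tau\Lambda=\tau(u_1)\cdots\tau(u_n)$ and $e\Lambda=e_{u_1}\cdots e_{u_n}$. Sorting the bottom row produces listings
$$\Lambda_0=(1,\dots,n),\ \Lambda_1,\ \dots,\ \Lambda_k,$$
which depend only on $e$. Step $j$ exchanges two adjacent members $u,v$ of the listing, with $u$ first and $e_u>e_v$. No pair is exchanged twice, so $u<v$. Put $\theta_j=\theta_{uv}$.

Compare the words $\tau\Lambda_{j-1}$ and $(\theta_j\tau)\Lambda_j$. In the first case of the definition of $\theta_{uv}$, they are identical. In the second case, they differ by exchanging two adjacent letters that are not a pair $\{i,i+1\}$ with $i\in J$. This is exactly what the algorithm does to the top row, and in both cases $J\cap\operatorname{IDes}$ is unchanged.

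Thus $\Theta=\theta_k\cdots\theta_1$ is a bijection of $\mathcal C$, and the final array has rows $(\Theta\sigma)\Lambda_k$ and $e\Lambda_k$. It follows that $d'=\operatorname{Mc}\Theta\sigma$ and
$$J\cap\operatorname{IDes}\sigma=J\cap\operatorname{IDes}\big((\Theta\sigma)\Lambda_k\big).\tag{5}$$

The listing $\Lambda_k$ orders the positions by increasing value of $e$, with ties in their original order. So $i+1$ precedes $i$ in $(\Theta\sigma)\Lambda_k$ exactly when one of the following holds:

* $d'_i>d'_{i+1}$;
* $d'_i=d'_{i+1}$ and $i+1$ precedes $i$ in $\Theta\sigma$.

For $i\in J$, Lemma 5(a) excludes the second possibility. The right side of (5) is therefore $J\cap\operatorname{Des}d'$.

Finally, $\operatorname{IDes}\pi=\operatorname{Des}(\operatorname{Ic}\pi)$ for every $\pi$. Indeed, $(\operatorname{Ic}\pi)_i\le(\operatorname{Ic}\pi)_{i+1}$ if $i$ is left of $i+1$, and $(\operatorname{Ic}\pi)_i\ge(\operatorname{Ic}\pi)_{i+1}+1$ otherwise. So $\operatorname{Des}d'=\operatorname{IDes}\varphi_J(\sigma)$.

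Defining $\Theta$ on each class in this way, we have $\varphi_J=\operatorname{Ic}^{-1}\circ\operatorname{Mc}\circ\,\Theta$, which is a bijection. ∎

The algorithm makes at most $\binom n2$ steps. To invert it, compute $e=\operatorname{Pos}d'$ and apply the involutions $\theta_j$ in reverse order.

**Example.** Take the usual order, $J=\{1,2,3,4\}$ and $\sigma=32514$. Then $\operatorname{Mc}\sigma=02110$, and the arrays are
$$\binom{32514}{12001}\to\binom{35214}{10201}\to\binom{53214}{01201}\to\binom{53214}{01021}\to\binom{53214}{00121}\to\binom{53241}{00112}.$$
So $d'=21010$ and $\varphi_J(\sigma)=32154$. Both permutations have $\operatorname{IDes}=\{1,2,4\}$. The codes are related by the allowed moves $02110\equiv20110\equiv21010$.

## 4. Proof of Theorem 1

In Sections 4–6, $\prec$ is the usual order. The inserted letter is then always the smallest. So the $D$-slots of a word $w$ are slot $0$ and the descents of $w$, and their labels are $0,1,\dots,\operatorname{des}w$ from right to left.

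**Lemma 7.** *Let $d=\operatorname{Mc}\sigma$. The move at $i$ is allowed for $d$ if and only if $i$ is free in $\sigma$. Its result is then $\operatorname{Mc}(s_i\sigma)$.*

*Proof.* Let $w=\sigma^{(i+2)}$, so that $\operatorname{Des}w=\{\lambda_1>\dots>\lambda_k\}$. For $a\le k$, the $D$-slot with label $a$ is $q=\lambda_{a+1}$. By Lemma 4, the $q$ slots to its left carry exactly the labels $a+1,\dots,a+q$. For $a>k$, condition (2) fails. Hence (2) is equivalent to
$$\{d_i,d_{i+1}\}=\{\ell_p,\ell_q\}\quad\text{for some }p<q\text{ with }T_q=D.$$
By the table in Lemma 5, this holds when $i$ is free.

Conversely, suppose it holds. Place $i$ and $i+1$ in the slots of $w$ labelled $d_i$ and $d_{i+1}$ respectively. The same table shows that the resulting word has major code $d_i\cdots d_n$. By injectivity it is $\sigma^{(i)}$, so $i$ is free. The last assertion is Lemma 5(b). ∎

Let $\varphi=\varphi_{\{1,\dots,n-1\}}$. Proposition 6 and Lemma 7 give $\operatorname{IDes}\varphi(\sigma)=\operatorname{IDes}\sigma$ and $\operatorname{Ic}\varphi(\sigma)\equiv\operatorname{Mc}\sigma$. It remains to check that an allowed move preserves the five statistics.

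* For sort this is clear. For El and Pos it follows from Lemma 5(b).
* The word $\operatorname{Rise}d$ consists of the entries of the letters of type $A$. A move exchanges two adjacent entries together with their types, and at least one has type $D$. So Rise is preserved.
* The last slot of a word of length $m$ has label $m$. This shows that $\operatorname{Max}\operatorname{Mc}\sigma=\operatorname{Rlmax}\sigma$; the same identity for Ic is immediate. For $m\ge1$ the last slot has type $A$. So if $i$ is free, some letter $\ge i+2$ lies to the right of both $i$ and $i+1$. Exchanging them does not change Rlmax, and Max is preserved. ∎

## 5. Proof of Theorem 2

By Proposition 6 and Lemma 7, the code $\operatorname{Ic}\varphi_J(\sigma)$ is obtained from $\operatorname{Mc}\sigma$ by allowed moves at indices in $J$. These moves preserve $N$ and $\operatorname{out}_J$. Hence every function of $N$ is local.

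Conversely, let $F$ be local and fix $i$. For a code $d$, put
$$\varepsilon(d)=[i\in\operatorname{IDes}\operatorname{Mc}^{-1}d]-[d_i>d_{i+1}].$$
By Lemmas 5(a) and 7, $\varepsilon(d)\ne0$ exactly when the move at $i$ is allowed for $d$. Recall that $\operatorname{IDes}\operatorname{Ic}^{-1}d=\operatorname{Des}d$. So condition (3) with $J=\{i\}$ says that $\varepsilon$ sums to zero over each set of codes with prescribed values of $F$ and $\operatorname{out}_{\{i\}}$.

Suppose the move at $i$ is allowed for $d$. Then there is a code $d'\ne d$ such that:

* the move at $i$ is allowed for $d'$;
* $F(d')=F(d)$;
* $d'_k=d_k$ for $k\ne i,i+1$.

It suffices to show that $\{d'_i,d'_{i+1}\}=\{d_i,d_{i+1}\}$. For then $d'$ is the result of the move, and so $F$ is invariant under all allowed moves.

If $F$ determines sort, this is immediate. Suppose that $F$ determines El. Let $T(k)$ and $T'(k)$ be the type words of $(\operatorname{Mc}^{-1}d)^{(k)}$ and $(\operatorname{Mc}^{-1}d')^{(k)}$ for the insertion of a smaller letter. Since $\operatorname{El}d=\operatorname{El}d'$, we have $T(1)=T'(1)$.

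We claim that $T(k)$ and $d_k$ determine $T(k+1)$. Let $T(k)$ contain $m$ letters $D$. By rule (4) and Lemma 4, there are two cases.

* *The letter $k$ has type $D$.* Then $d_k\le m-1$, and $T(k+1)$ is obtained by deleting the $A$ just after the $D$ of rank $d_k$. If $d_k=m-1$, then $T(k)$ begins with $DA$.
* *The letter $k$ has type $A$.* Then $d_k=m-1+j$, where $j$ is the number of $A$'s to the left of the chosen slot. The word $T(k+1)$ is obtained by deleting the $D$ just before the $(j+1)$-st $A$. If $d_k=m-1$, then $T(k)$ begins with $DD$.

The pair $(T(k),d_k)$ distinguishes the two cases, which proves the claim. Applying it for $k=1,\dots,i-1$ gives $T(i)=T'(i)$.

We also have $T(i+2)=T'(i+2)$. Write this word as $\cdots DA^{c_2}DA^{c_1}DA^{c_0}$, and let $a=\min(d_i,d_{i+1})$. Since $i$ is free, $T(i)$ is obtained by adding an $A$ just after the $D$ of rank $a$, and making one further insertion to the left of that $D$. So $a$ is the least index $j$ for which the run length $c_j$ changes.

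The same description applies to $d'$, so $\min(d'_i,d'_{i+1})=a$. Finally, the entries of a code sum to the sum of the elements of its El, so $d_i+d_{i+1}=d'_i+d'_{i+1}$. The two pairs therefore coincide. ∎

## 6. Proof of Theorem 3

### 6.1 Normal permutations

Call $\sigma\in S_n$ *normal* if every letter $i<n$ of type $D$ is to the left of $i+1$.

**Lemma 8.** *Each $\equiv$-class contains the major code of exactly one normal permutation.*

*Proof.* Let $e$ be the value of Pos on the class. Represent each code $\operatorname{Mc}\sigma$ in the class by the word $\sigma^{-1}$. By Lemmas 5(a) and 7, the allowed moves are the exchanges of adjacent letters $u,v$ of this word, in either order, with $u<v$ and $e_u>e_v$.

Orient these moves as $vu\to uv$. Each step removes an inversion, so rewriting terminates. Steps on disjoint factors commute. Two overlapping steps act on a factor $yvu$ with $y>v>u$ and $e_y<e_v<e_u$, and both results can be rewritten further to $uvy$. By Newman's diamond lemma, the class has exactly one irreducible word.

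The word $\sigma^{-1}$ is irreducible precisely when no free $i$ lies to the right of $i+1$ in $\sigma$. By Lemma 5(c), this means that $\sigma$ is normal. ∎

The oriented steps are the allowed moves with $d_i<d_{i+1}$. So $N(d)$ is computed by applying such moves, in any order, until none remains.

### 6.2 A functional equation

Work in $\mathbb Z[x][[t]]$, and let $\gamma$ be the substitution
$$\gamma:\ x\mapsto x+tx(1-x).$$
The operator $\gamma-1$ raises the order in $t$, so $\gamma$ is a ring automorphism. Both $\gamma$ and $\gamma^{-1}$ preserve the value of a series at $x=1$. The series $x_r=\gamma^r(x)$ satisfy
$$x_{r+1}-x_r=tx_r(1-x_r),\qquad 1-x_{r+1}=(1-x_r)(1-tx_r).\tag{6}$$

Consider the equation
$$K=x(1-x)+x\,\gamma K.\tag{7}$$
It has at most one solution. Otherwise the lowest nonzero coefficient $E(x)$ of the difference of two solutions would satisfy $E=xE$. We shall construct one solution from normal permutations and one from weak ascent sequences.

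### 6.3 The solution from normal permutations

Build a permutation by inserting its letters in decreasing order. The type word starts as $D$ and evolves by rule (4). The permutation is normal if and only if every insertion into a $D$-slot, other than the very first insertion, takes place to the left of the previously inserted letter.

Give a type word $T$ the weight
$$\operatorname{wt}T=\prod_{p:\,T_p=A}x_{r_p}.$$
For $m\ge1$, let $f_m$ be the sum of $t^n\operatorname{wt}T$ over all normal permutations, of any length $n\ge1$, whose type word $T$ has $m$ letters $D$. Then $t^m$ divides $f_m$. The case $m=1$ consists of the identity permutations, so $f_1=tx/(1-tx)$. Put $f_0=x$.

**Lemma 9.** *For $m\ge1$ we have $(1-x_m)f_m=(\gamma-1)f_{m-1}$.*

*Proof.* For $m=1$ both sides equal $tx(1-x)$.

Let $m\ge2$, and cut the insertion history at its last insertion into an $A$-slot. Before that step we have an arbitrary nonempty normal permutation whose type word $T$ has $m-1$ letters $D$. The step chooses an arbitrary $A$-slot $p$ and produces the word $T^p$, in which $T_p$ is replaced by $DA$. The new $D$ has rank $r_p$.

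All remaining insertions are into $D$-slots. An insertion into the $D$-slot of rank $a$ preserves all ranks and adds one $A$ of rank $a$. So it contributes the factor $tx_a$.

The most recently inserted letter always stands between the two slots of the factor $DA$ just created. Normality therefore says precisely that the successive ranks satisfy
$$r_p\le a_1\le a_2\le\dots\le m-1.$$
The total contribution of these insertions is $\prod_{a=r_p}^{m-1}(1-tx_a)^{-1}$. By (6), multiplying this product by $1-x_m$ gives $1-x_{r_p}$. Hence
$$(1-x_m)f_m=\sum t^{n}\sum_{p:\,T_p=A}t(1-x_{r_p})\operatorname{wt}T^p,\tag{8}$$
where the outer sum runs over the normal permutations counted by $f_{m-1}$.

In $T^p$, the ranks of the $A$'s to the left of $p$ have increased by one, and the ranks of the other $A$'s are unchanged. With all products taken over $A$-slots of $T$, identity (6) gives
$$t(1-x_{r_p})\operatorname{wt}T^p=\Big(\prod_{q<p}x_{r_q+1}\Big)(x_{r_p+1}-x_{r_p})\Big(\prod_{q>p}x_{r_q}\Big).$$
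The sum over $p$ telescopes to $\gamma(\operatorname{wt}T)-\operatorname{wt}T$. Substituting this in (8) proves the lemma. ∎

Put $h_m=\gamma^{-m}f_m$ and $H=\sum_{m\ge0}h_m$. Applying $\gamma^{-m}$ to Lemma 9 gives
$$(1-x)h_m=(1-\gamma^{-1})h_{m-1}.$$
Summing over $m\ge1$, we obtain $(1-x)(H-x)=H-\gamma^{-1}H$. Equivalently,
$$\gamma^{-1}H=x(1-x)+xH.$$
So $K=\gamma^{-1}H$ solves (7). At $x=1$ every weight equals $1$, so
$$K|_{x=1}=1+\sum_{n\ge1}\#\{\text{normal permutations in }S_n\}\,t^n.\tag{9}$$

### 6.4 The solution from weak ascent sequences

For a nonempty weak ascent sequence $a$, let $c(a)=2+\operatorname{wasc}a$. For the empty sequence let $c(a)=1$. The values that may be appended to $a$ are $0,\dots,c(a)-1$. Put
$$G=\sum_a t^{|a|}x^{c(a)},$$
where the sum includes the empty sequence. Since $\gamma(x)=x\,(1+t(1-x))$,
$$\gamma G-G=\sum_a\ \sum_{\emptyset\ne S\subseteq\{0,\dots,c(a)-1\}}t^{|a|+|S|}\,x^{c(a)}(1-x)^{|S|}.$$

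Appending the elements of $S$ to $a$ in decreasing order gives a nonempty weak ascent sequence $b$. Conversely, let the longest strictly decreasing suffix of $b$ have length $k$. Then $b$ arises from exactly one pair $(a,S)$ for each value $|S|=1,\dots,k$, and from no others. We have $c(a)=c(b)$ when $|S|<k$, and $c(a)=c(b)-1$ when $|S|=k$. The total contribution of $b$ is therefore
$$t^{|b|}x^{c(b)-1}\Big(x\sum_{s=1}^{k-1}(1-x)^s+(1-x)^k\Big)=t^{|b|}x^{c(b)-1}(1-x).$$
Hence $x(\gamma G-G)=(1-x)(G-x)$, which is equation (7) for $G$.

By uniqueness $G=K$. Setting $x=1$ and using (9) and Lemma 8 proves Theorem 3. ∎

## 7. Coloured permutations, and a limitation

### 7.1 Coloured permutations

A permutation with $\nu$ colours is a pair $(\sigma,\kappa)$, where $\sigma\in S_n$ and $\kappa(i)\in\{0,\dots,\nu-1\}$ is the colour of the letter $i$. Order the letters by
$$i\prec j\iff \kappa(i)>\kappa(j),\ \text{ or }\ \kappa(i)=\kappa(j)\text{ and }i<j.$$
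A subscript $\kappa$ marks statistics computed with this order. The flag major index of Adin and Roichman [AR] is $\nu\operatorname{maj}_\kappa\sigma+\sum_i\kappa(i)$.

Let $J_\kappa=\{i:\kappa(i)=\kappa(i+1)\}$. The inverse of $(\sigma,\kappa)$ has the letter $\sigma^{-1}(i)$ in position $i$, with colour $-\kappa(i)$ modulo $\nu$. Its descent set is therefore determined by $\kappa$ and $J_\kappa\cap\operatorname{IDes}\sigma$.

**Corollary 10.** *For every colouring $\kappa$,*
$$(J_\kappa\cap\operatorname{IDes},\ \operatorname{sort}\circ\operatorname{Mc}_\kappa,\ \operatorname{El}_\kappa\circ\operatorname{Mc}_\kappa)\simeq(J_\kappa\cap\operatorname{IDes},\ \operatorname{sort}\circ\operatorname{Ic},\ \operatorname{El}_\kappa\circ\operatorname{Ic}).$$

*Proof.* Every $i\in J_\kappa$ is admissible. Apply Proposition 6 with $J=J_\kappa$. By Lemma 5(b), the statistics $\operatorname{sort}\circ\operatorname{Mc}_\kappa$ and $\operatorname{El}_\kappa\circ\operatorname{Mc}_\kappa=\operatorname{Des}_\kappa$ are constant on $J_\kappa$-classes. ∎

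For $\nu=1$ this is Han's theorem. In general the bijection preserves the inverse descent set and carries the flag major index to $\nu\operatorname{inv}+\sum_i\kappa(i)$. Numerical Foata–Schützenberger theorems for coloured permutations are known; see for example [F]. The contribution here is the refinement by codes.

### 7.2 Right-to-left minima cannot be added

The permutations in $S_5$ with $\operatorname{IDes}=\{1,4\}$ and right-to-left minima $\{1,3,4\}$ are the following.

| $\sigma$ | $\operatorname{Des}\sigma$ | $\operatorname{Mc}\sigma$ | $\operatorname{Ic}\sigma$ |
|---|---|---|---|
| 21354 | $\{1,4\}$ | 21110 | 10010 |
| 21534 | $\{1,3\}$ | 21010 | 10110 |
| 25134 | $\{2\}$ | 01010 | 20110 |
| 52134 | $\{1,2\}$ | 20010 | 21110 |

The inversion code $10110$ is not a rearrangement of any of the four major codes. Also, $\operatorname{El}(10110)=\operatorname{Des}(13524)=\{3\}$ is not among the four descent sets. So the set of right-to-left minima cannot be adjoined to (1) for any $F$ that determines sort or El.
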